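# The Cui–Gu parity theorem for regular partitions from one reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui and Gu proved infinite families of congruences modulo 2 for the ℓ-regular partition functions with ℓ = 2, 4, 5, 8, 13, 16. We give a short proof of all of them, assuming no q-series identity except Euler's pentagonal number theorem. The main step is a cancellation under the reflection $v\mapsto -v$ of the form $u^2+3\ell v^2$. For ℓ = 1 it gives Jacobi's cube identity modulo 2. For ℓ = 5 and 13 it gives parity formulas first obtained from modular forms.

## 1. The theorem

Let $b_\ell(n)$ be the number of partitions of $n$ with no part divisible by $\ell$. Put

$$E_k=\prod_{n\ge1}(1-q^{kn}),\qquad T_k=\sum_{n\ge0}q^{kn(n+1)/2},$$

so that $\sum b_\ell(n)q^n=E_\ell/E_1$.

The main result of Cui and Gu [3] is the collection of congruences modulo 2 in their Section 3. We state it as one theorem, using the following table. The last column is needed only in the proof.

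| Row | $\beta(n)$ | $G$ | $An+B$ | admissible primes $p$ | $Q$ |
|---|---|---|---|---|---|
| 1 | $b_2(n)$ | $E_1$ | $24n+1$ | $p\ge5$ | $x^2$ |
| 2 | $b_4(n)$ | $T_1$ | $8n+1$ | $p\ge3$ | $x^2$ |
| 3 | $b_{13}(4n)$ | $T_1$ | $8n+1$ | $p\ge3$ | $x^2$ |
| 4 | $b_5(4n+1)$ | $E_2E_5$ | $24n+7$ | $p\ge5,\ \left(\frac{-10}{p}\right)=-1$ | $2x^2+5y^2$ |
| 5 | $b_8(n)$ | $T_1E_4$ | $24n+7$ | $p\equiv5\pmod 6$ | $3x^2+4y^2$ |
| 6 | $b_{16}(n)$ | $T_1T_4$ | $8n+5$ | $p\equiv3\pmod 4$ | $x^2+4y^2$ |

**Theorem (Cui–Gu).** *Fix a row. Let $p$ be an admissible prime, and let $P$ be a product of admissible primes, possibly empty and possibly with repetitions. The following hold modulo 2, for all $n,\alpha\ge0$.*

**(I)** *We have*
$$\sum_{n\ge0}\beta\Big(P^2n+\frac{B(P^2-1)}{A}\Big)q^n\equiv G.$$
*In row 4 this also holds for $P=5^\alpha$.*

**(II)** *For $1\le i\le p-1$,*
$$\beta\Big(P^2p^2n+\frac{(Ai+Bp)pP^2-B}{A}\Big)\equiv0.$$

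**(III)** *In rows 1–3, if $0\le j\le p-1$ and $\left(\frac{Aj+1}{p}\right)=-1$, then*
$$\beta\Big(P^2pn+\frac{(Aj+1)P^2-1}{A}\Big)\equiv0.$$

**(IV)** *For $r\in\{31,79\}$ and $s\in\{83,107\}$,*
$$b_5\Big(4\cdot5^{2\alpha+1}n+\frac{r\cdot5^{2\alpha}-1}{6}\Big)\equiv b_5\Big(4\cdot5^{2\alpha+2}n+\frac{s\cdot5^{2\alpha+1}-1}{6}\Big)\equiv0.$$

In the numbering of the arXiv version of [3], this contains Theorems 3.2, 3.3, 3.6, 3.7, 3.10–3.12, 3.14, 3.17, 3.20, 3.22 and 3.24. It also contains the several-prime versions announced in Remark 3.13. The single-prime families are the case where $P$ is a power of $p$.

## 2. Earlier proofs, and what is new

A proof has two steps. One first shows that $\sum\beta(n)q^n\equiv G$, and then finds progressions on which the coefficients of $G$ are even.

Cui and Gu carry out the second step with $p$-dissections of theta functions, Ramanujan's 5-dissection, and inductions. A shorter method is well known: complete the square and use a quadratic nonresidue. See Hirschhorn and Sellers [4], Hou, Sun and Zhang [6], and Keith and Zanello [7]. We use that method in Section 5 and claim no novelty for it.

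The difficulty lies in the first step. The simplest route I know in the literature needs three separate results in addition to Euler's theorem.

* **ℓ = 4, 8, 16.** Jacobi's identity for $E_1^3$, or Gauss's product formula for $T_1$.
* **ℓ = 5.** The exact 2-dissection of $E_5/E_1$, which Hirschhorn and Sellers [4] derive from the triple product identity.
* **ℓ = 13.** The parity formula for $b_{13}(2n)$, which Calkin et al. [1, Theorem 2] prove with modular forms.

Cui and Gu quote all three. For ℓ = 8 more is now known: Cherubini and Mercuri [2] determine the parity completely, using modular forms with complex multiplication.

**What is new is that one elementary lemma replaces all three inputs.** Its proof consists of one reflection and one linear substitution. The resulting proof of the full theorem uses no modular forms, triple or quintuple product identity, $p$-dissection formula or machine computation. I know of no earlier proof of the case ℓ = 13 from Euler's theorem alone.

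Linear substitutions in products of theta series are a classical device. The algebra behind our reflection is Brahmagupta's identity

$$\ell(u-3v)^2+3(u+\ell v)^2=(\ell+3)(u^2+3\ell v^2).$$

Hong and Zhang [5, §3.2] use the pair of representations given by $\pm v$ in such an identity for a different purpose, to rule out theta function identities modulo 2.

## 3. The lemma

In Sections 3–5 all series lie in $\mathbb F_2[[q]]$, so $E_{2k}=E_k^2$. Euler's theorem, $E_1=\sum_{j\in\mathbb Z}(-1)^jq^{j(3j+1)/2}$, and the definition of $T_1$ read

$$E_1=\sum_{\substack{x>0\\ \gcd(x,6)=1}}q^{(x^2-1)/24},\qquad T_1=\sum_{\substack{y>0\\ y\text{ odd}}}q^{(y^2-1)/8}.\tag{1}$$

For such $x$ and $y$, exactly one of the four pairs $(\pm x,\pm y)$ lies in

$$\Lambda=\{(x,y)\in\mathbb Z^2:\ x\equiv1 \ (\mathrm{mod}\ 6),\ \ y\equiv x\ (\mathrm{mod}\ 4)\}.$$

Hence, for positive integers $a$ and $b$,

$$E_aT_b=\sum_{(x,y)\in\Lambda}q^{\,a(x^2-1)/24+b(y^2-1)/8}.\tag{2}$$

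**Lemma.** *Let $d\in\{1,2,4,8,\dots\}$ and $\ell=4d-3$. Write $E_\ell T_1=\sum c(m)q^m$. Then*

* **(a)** $\sum c(dn)q^n=E_4$;
* **(b)** *if $d=2$, then* $\sum c(2n+1)q^n=E_1T_5$.

*Proof.* Put $y=x+4t$ in (2). Then $E_\ell T_1$ is the sum of $q^m$ over all $x\equiv1\pmod 6$ and $t\in\mathbb Z$, where

$$m=d\,\frac{x^2-1}{6}+t(x+2t).\tag{3}$$

The first term is a multiple of $d$, and $x+2t$ is odd. Since $d$ is a power of 2, we have $d\mid m$ if and only if $d\mid t$.

(a) Put $t=dv$ and $u=x+3v$. Then (3) becomes

$$\frac md=\frac{x^2+6xv+12dv^2-1}{6}=\frac{u^2+3\ell v^2-1}{6},$$

and $(u,v)$ runs over the integer pairs with $u\equiv1+3v\pmod 6$. Both this condition and the exponent are unchanged by $v\mapsto-v$. So the terms with $v\ne0$ cancel in pairs. The terms with $v=0$ sum to $\sum_{u\equiv1\,(6)}q^{(u^2-1)/6}$, which is $E_4$ by (1).

(b) Here $m$ is odd exactly when $t$ is odd. For odd $t$ put

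$$X=-2x-3t,\qquad Y=-t.$$

Then $X\equiv1\pmod 6$ and $Y-X=2(x+t)\equiv0\pmod 4$, so $(X,Y)\in\Lambda$.

Conversely, let $(X,Y)\in\Lambda$. Then $3Y-X$ is congruent to 2 modulo both 3 and 4. So $x=(3Y-X)/2\equiv1\pmod 6$, and $t=-Y$ is odd. The substitution is therefore a bijection onto $\Lambda$.

By (3), $12m+4=4x^2+12xt+24t^2=X^2+15Y^2$. Equivalently,

$$\frac{m-1}{2}=\frac{X^2-1}{24}+5\,\frac{Y^2-1}{8}.$$

Now apply (2). ∎

## 4. The six generating functions

We show that $\sum\beta(n)q^n=G$ in every row.

**Take $d=1$.** The lemma says $E_1T_1=E_4$, so $T_1=E_1^3$, and hence $T_k=E_k^3$ for all $k$. For $\ell=2,4,8,16$, the series $E_\ell/E_1=E_1^{\ell-1}$ therefore equals $E_1$, $T_1$, $T_1E_4$, $T_1T_4$ respectively. These are rows 1, 2, 5 and 6.

The same identity gives

$$\sum b_\ell(n)q^n=\frac{E_\ell T_1}{E_4}.\tag{4}$$

The denominator is a series in $q^4$. So to extract a residue class of exponents modulo 2 or 4, it is enough to extract it from the numerator.

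**Take $d=4$.** By (4) and part (a),

$$\sum b_{13}(4n)q^n=\frac{E_4}{E_1}=T_1.$$

This is row 3.

**Take $d=2$.** By (4) and parts (a) and (b),

$$\sum b_5(2n)q^n=\frac{E_4}{E_2}=E_2,\qquad \sum b_5(2n+1)q^n=\frac{E_1T_5}{E_2}=\frac{E_5^3}{E_1}=E_{10}\sum b_5(n)q^n.$$

Extract the even exponents in the second formula and use the first. This gives $\sum b_5(4n+1)q^n=E_5E_2$, which is row 4.

## 5. The congruences

Substituting (1) into $G$ gives, in every row,

$$\beta(n)\equiv R(An+B)\pmod 2.\tag{5}$$

Here $R(N)$ counts the solutions of $Q=N$ in positive odd integers, where a variable that comes from a factor $E_k$ must also be prime to 3.

Let $p$ be admissible. *If $p$ divides $Q$, then $p$ divides every variable.* This is clear in rows 1–3. In rows 4, 5 and 6 it holds because $-10$, $-3$ and $-1$, respectively, are nonresidues modulo $p$.

Multiplying or dividing the variables by $p$ preserves the side conditions, since $p$ is odd and $p\ne3$ in the rows with a factor $E_k$. Therefore

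$$R(p^2N)=R(N),\qquad R(pM)=0\quad\text{if }p\nmid M.\tag{6}$$

In particular $R(P^2N)=R(N)$. By (5), the values of $\beta$ in (I), (II) and (III) are then congruent to

$$R(An+B),\qquad R\big(p\,(Apn+Ai+Bp)\big),\qquad R(Apn+Aj+1),$$

respectively. The first is congruent to $\beta(n)$. The second is zero by (6), since $p\nmid Ai$. The third is zero because a nonresidue modulo $p$ is not a square.

It remains to treat the prime 5 in row 4, where $Q=2x^2+5y^2$. If $5\nmid x$, then $Q\equiv\pm2\pmod5$. If $5\mid x$, then $Q\equiv5y^2\pmod{25}$. Thus $25\mid Q$ forces $5\mid x$ and $5\mid y$, so $R(25N)=R(N)$. This proves (I) for $P=5^\alpha$. The same two cases show that

$$R(N)=0\quad\text{if }N\equiv\pm1\ (\mathrm{mod}\ 5)\ \text{ or }\ N\equiv\pm10\ (\mathrm{mod}\ 25).$$

By (5), after removing the factor $25^\alpha$, the two values in (IV) are congruent to $R(120n+r)$ and $R(600n+5s)$. Both are zero, since $r\equiv\pm1\pmod5$ and $5s\equiv\pm10\pmod{25}$. The theorem is proved. ∎

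## 6. Complements

Nothing in this section is used above.

### 6.1. The full formula of Calkin et al.

The substitution in part (b) also handles $b_{13}(4n+2)$. Take $d=4$ in (3). Then $m\equiv2\pmod4$ exactly when $t=2w$ with $w$ odd. As before, $(X,Y)=(-2x-3w,-w)$ runs over $\Lambda$. Now $6m+4=X^2+39Y^2$, so

$$\frac{m-2}{4}=1+\frac{X^2-1}{24}+13\,\frac{Y^2-1}{8}.$$

By (2) and (4), $\sum b_{13}(4n+2)q^n\equiv qT_{13}\pmod 2$. Together with row 3, this gives the whole of [1, Theorem 2]:

$$\sum b_{13}(2n)q^n\equiv E_2^3+q^3E_{26}^3\pmod2.$$

### 6.2. The corollaries modulo 6 and 10

Cui and Gu combine their parity theorem with two published congruences. The same deductions apply here.

Webb [9] proved that $3\mid b_{13}(m)$ whenever $2m+1=3^k(6n+5)$ with $k\ge1$ and $n\ge0$. Suppose that $\alpha\ge1$ and

$$2m+1=3^{2\alpha}(24n+17)\qquad\text{or}\qquad 2m+1=3^{2\alpha-1}(24n+11).$$

Webb's theorem applies to these $m$. Also $4\mid m$ and $2m+1$ is not a square, so $b_{13}(m)$ is even by row 3. Hence $6\mid b_{13}(m)$, which is [3, Theorem 3.15].

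Ramanujan [8] proved that the coefficient of $q^{5n+4}$ in $1/E_1$ is divisible by 5. Multiplying by $E_5$ gives $5\mid b_5(m)$ whenever $5\mid 6m+1$. So (IV) holds modulo 10, for $\alpha\ge1$ in the families with $r$ and for $\alpha\ge0$ in the families with $s$.

Replacing $n$ by $5n$ gives the congruences for $b_5$ in [3, Theorem 4.2], with one correction. The arXiv version also allows $\alpha=0$ in the families with $r$. That case is false, since $b_5(5)=6$ and $b_5(13)=76$. The other congruences in that theorem have odd moduli and do not depend on the parity theorem, so we do not treat them.

### 6.3. The dissection formulas

Our proof bypasses the preliminary Theorems 2.1 and 2.2 of [3]. For completeness we derive both, by essentially the regrouping used there. We now work over $\mathbb Z$.

Let $(a,\varepsilon)$ be $(1,1)$ or $(3,-1)$. Then $\Theta(q)=\sum_{n\in\mathbb Z}\varepsilon^nq^{(an^2+n)/2}$ equals $2T_1$ or $E_1$ respectively. Put $f(z,w)=\sum_{j\in\mathbb Z} z^{j(j+1)/2}w^{j(j-1)/2}$. For a prime $p\nmid2a$, the terms of $\Theta$ with $n\equiv k\pmod p$ sum to

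$$S_k=\varepsilon^kq^{(ak^2+k)/2}\,f\big(\varepsilon q^{(ap^2+(2ak+1)p)/2},\ \varepsilon q^{(ap^2-(2ak+1)p)/2}\big).$$

The exponent $e$ of the $n$th term satisfies $8ae+1=(2an+1)^2$. Thus $e\equiv(p^2-1)/(8a)\pmod p$ exactly when $p\mid 2an+1$. This is the single class $n\equiv k_0=(\pm p-1)/(2a)$, with the sign chosen to make $k_0$ an integer.

Writing $n=k_0\pm pj$ with the same sign gives $2an+1=\pm p(2aj+1)$. Hence

$$S_{k_0}=\varepsilon^{k_0}q^{(p^2-1)/(8a)}\,\Theta(q^{p^2}).$$

For $a=3$, the identity $\Theta=\sum_{|k|\le(p-1)/2}S_k$ is now Theorem 2.2 of [3], including its claim about residue classes. For $a=1$, the map $n\mapsto-1-n$ gives $S_k=S_{p-1-k}$. Halving $\Theta=\sum_{k=0}^{p-1}S_k$ then gives Theorem 2.1.
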